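# Number of chaotic attractors and range of anti-synchronization for two coupled monostable neurons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pair of diffusively coupled piecewise linear monostable neuron maps is studied analytically. Chaotic anti-phase bursting is shown to persist beyond the previously known range of coupling, on a window whose width is asymptotically optimal for weak damping. For strong spikes the attractor is unique up to exchange of the neurons. For weak spikes the number of coexisting chaotic attractors is finite but unbounded, whatever the damping. The spike train has infinite memory for all but countably many couplings.

**Two neurons that are silent in isolation can burst chaotically, firing in turn, once they are electrically coupled. In the simplest map model of this effect, a bounded chaotic regime was known for a certain range of coupling. It was not known how far the regime extends, or whether the long-term statistics depend on the initial state. We extend the range and give an upper limit for it. We then show that the second question has two answers. With strong spikes, almost all initial states in the trapping region produce the same statistics. With weak spikes, the same two cells can sustain any prescribed number of different chaotic rhythms. The reason is that the timing of successive bursts obeys a slowly driven threshold map, whose firing rate is a devil's staircase. The slow drive can be trapped at many different places on this staircase.**

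## I. Introduction

Electrical coupling can make non-oscillating cells oscillate in anti-phase, and low-dimensional maps are a convenient setting for such effects [2,3]. Courbage, Kazantsev, Nekorkin and Senneret [1] derived a discontinuous monostable map from the FitzHugh–Nagumo equations and coupled two copies of it. They found an invariant rectangle with a positive Lyapunov exponent and anti-phase spiking, in a parameter region $D_{inv}$. Their evidence for a stationary distribution, and for memory in the spike train, was numerical.

Modulo its symmetry, the model is a map of Belykh type [4], and the ergodic theory of such maps is well developed. Pesin and Sataev constructed their Sinai–Ruelle–Bowen measures and studied the ergodic components [5–7]. Finiteness theorems are given in [6,8,9], and dimension is treated in [10]. The finiteness theorems do not say how many attractors there are. Arbitrarily many chaotic attractors are known for continuous piecewise linear maps that expand in all directions [11,12]. We know of no such result for the Belykh map or for the model of [1].

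In this paper we obtain four results.

1. The chaotic regime extends beyond $D_{inv}$ for every monostable neuron. For weak damping, the new window of coupling is asymptotically optimal and up to twice as wide as the old one.
2. For strong spikes the attractor is unique up to exchange of the neurons. This covers the values $\alpha=0.2$, $b=4.95$ used in [1], for every coupling in $D_{inv}$.
3. For every damping rate and every $M$, there is an open set of parameters in $D_{inv}$ with at least $M$ disjoint chaotic attractors. The classical Belykh family also has arbitrarily many attractors.
4. The spike train is not a Markov chain of any order, unless the expansion rate is an algebraic integer.

Section II reduces the model by its symmetry. Section III treats the invariant region and the existence of attractors, and Sect. IV counts the attractors. Synchronization and memory are discussed in Sect. V, and Sect. VI concludes. The longer calculations are in the appendices.

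## II. Point map description of the anti-phase dynamics

The map $f$ of [1] is
$$
x_1'=F(x_1)+d(x_2-x_1),\qquad x_2'=F(x_2)+d(x_1-x_2).
$$
Here $F(x)=\alpha x$ for $x\le a$ and $F(x)=\alpha x+c$ for $x>a$, with $c=\alpha(b-a)$. Neuron $i$ spikes when $x_i>a$. We fix $a>0$ and assume throughout that
$$
0<\alpha<1,\qquad b>a,\qquad \alpha b<a,\qquad d>d_0=\frac{1+\alpha}{2}.
$$
The third inequality is monostability, and the last makes the rest state a saddle. Put
$$
\lambda=2d-\alpha>1,\quad \theta=\frac{2a}{c},\quad U=\frac1{\lambda-1},\quad V=\frac1{1-\alpha},\quad \Delta=U+V-\theta .
$$
Monostability is equivalent to $\theta>2V$. Small $\theta$ means strong spikes.

We use the coordinates
$$
u=|x_2-x_1|/c,\qquad v=(x_1+x_2)/c,\qquad w=u+v .
$$
In the strip $0\le v\le V$ we have $x_1+x_2<a$, so at most one neuron spikes. It is the one with the larger potential, and it spikes exactly when $w>\theta$. In that case $u>\theta-V>1$. Hence, for $u>0$, the sign of $x_2-x_1$ is reversed at every step, and $(u,v)$ evolves by
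$$
T(u,v)=(\lambda u-s,\ \alpha v+s),\qquad s=\begin{cases}1,&w>\theta,\\ 0,&w\le\theta.\end{cases}\tag{1}
$$
The map $T$ is injective. Indeed, if a spiking point and a silent point had the same image, their values of $w$ would differ by $1/\lambda-1/\alpha<0$, which has the wrong sign.

A *burst* is a maximal run of steps with $s=1$, and a *silence* is a maximal run with $s=0$. In the rectangle
$$
\Pi=\{0<u<U,\ 0\le v\le V\}
$$
both are finite, since $u$ or $U-u$ is multiplied by $\lambda$ at each step. For either value of $s$,
$$
w_{n+1}-w_n=u_n/U-v_n/V. \tag{2}
$$
This increment increases during a silence and decreases during a burst. Thus a burst that follows a silence has at least two spikes, and a silence that follows a burst has at least two steps.

In this notation the region $D_{inv}$ of [1] is given by $\theta<U/\lambda$.

## III. Dynamics of the map

### A. Invariant region

Spiking points of $\Pi$ are mapped into $\Pi$. An orbit can therefore leave $\Pi$ only from the set
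$$
E=\{w\le\theta,\ u\ge U/\lambda,\ v\ge0\}.
$$
The region $D_{inv}$ is where $E$ is empty. We look for a weaker condition, under which $E$ is never visited after a burst.

Let $\gamma=\ln(1/\alpha)/\ln\lambda$. The function $\Phi=u^\gamma v$ is conserved by silent steps, and $\ln\Phi$ is concave in the positive quadrant. Note that $U-\lambda\Delta=\lambda(\theta-V)-1>0$. Define the parameter region $D_*\supset D_{inv}$ by
$$
\Delta>1+\frac1\lambda,\qquad V\,(U-\lambda\Delta)^\gamma>\Big(\theta-\frac U\lambda\Big)\Big(\frac U\lambda\Big)^{\gamma}. \tag{3}
$$
In $D_*$ we have $U=\theta-V+\Delta>V+\Delta$.

Suppose that (3) holds and $E$ is not empty. Let $S=\Pi\cap\{w>\theta\}$. In the coordinates $P=U-u$, $Q=V-v$, the spiking condition is $P+Q<\Delta$, and a spike acts by $(P,Q)\mapsto(\lambda P,\alpha Q)$. So the silent points of $T(S)$ lie in the triangle with vertices
$$
z_1=(\lambda\Delta,0),\qquad z_2=(\Delta,0),\qquad z_3=(P_*,\Delta-P_*),\qquad P_*=\frac{\lambda\Delta}{1+V/U}.
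$$
Let $z_0=(1/\lambda,\Delta-1/\lambda)$ be the upper corner of $E$. The second inequality in (3) says that $\Phi(z_1)>\Phi(z_0)$, and clearly $\Phi(z_2)>\Phi(z_1)$.

The first inequality in (3), together with $1<V<U$, gives $1/\lambda<P_*<\Delta$. Thus $z_3$ lies strictly between $z_2$ and $z_0$ on the line $w=\theta$. Concavity of $\ln \Phi$ along this line gives $\Phi(z_3)>\Phi(z_0)$, and also $\Phi\le\Phi(z_0)$ beyond $z_0$. Since $\Phi$ increases with $v$, we get $\Phi\le\Phi(z_0)$ on $E$. By concavity again, $\Phi>\Phi(z_0)$ on the whole triangle. Hence no silence that starts in $T(S)$ visits $E$.

Let $\Omega$ consist of $S$ and all points of the silences that start in $T(S)$. We have shown that $\Omega\subset\Pi$ and $T(\Omega)\subset\Omega$ throughout $D_*$. These silences start at $u\ge U-\lambda\Delta>0$, so their lengths are bounded. Therefore $\Omega$ is a finite union of polygons, up to a null set. In $D_{inv}$, every point of $\Pi$ enters $\Omega$.

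### B. Width of the chaotic window

At the upper boundary $\theta=U/\lambda$ of $D_{inv}$ we have $\Delta=V+1/\lambda$, and the right side of the second inequality in (3) vanishes. So (3) continues to hold beyond that boundary. In Appendix A we show that it also holds whenever $\Delta\ge5\sqrt V$.

Now let $\Delta<0$, and take any orbit of $f$ that never meets the diagonal $x_1=x_2$. Since $\limsup(x_1+x_2)\le2cV<2a$, eventually at most one neuron spikes at a time. Then $\limsup v\le V$, so eventually $v<V+|\Delta|$. If no further spike occurs, $u$ grows geometrically. If one occurs, then $u>\theta-V-|\Delta|=U$ at that moment, and from then on $u'-U\ge\lambda(u-U)$. In both cases the orbit is unbounded.

Since $d-d_0=1/(2U)$, we have proved the following.

**Theorem 1.** *The region $\Omega$ is invariant for all parameters in $D_*$. For every $\alpha$ and $b$, the set $D_*$ contains couplings beyond $D_{inv}$, and it contains all $d$ with*
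$$
0<d-d_0\le\frac1{2(\theta-V+5\sqrt V)} .
$$
*If $d-d_0>1/[2(\theta-V)]$, then every orbit that never meets the diagonal is unbounded.*

The two bounds differ by a factor less than $1+5\sqrt{1-\alpha}$, uniformly in $b$. In $D_{inv}$ one has $d-d_0<1/(2\theta)$. So the gain over [1] approaches a factor of two as $\alpha\to1$ and $\theta/V\to2$.

### C. Chaotic attractors

A probability measure is *physical* if its basin has positive area. The basin is the set of points along whose orbits the time averages of continuous functions converge to their integrals. By an attractor we mean a physical measure together with its support. We use the following result of Baladi and Gouëzel [9, Sect. 2.2].

> Cut a polygonal region into finitely many polygons, apply the same hyperbolic matrix to each, and translate the images back into the region. Suppose that the resulting map is injective and that the stable eigenvalue is smaller in modulus than the determinant. Then there are finitely many physical measures. They are invariant and ergodic, and their basins cover almost all of the region. Each is a sum of $k$ cyclically permuted parts, which are exponentially mixing for the $k$-th iterate and Hölder observables.

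Since $\alpha<\alpha\lambda$, this applies to $T$ on $\Omega$, and to $f$ on the two mirror copies of $\Omega$. Let $N$ be the number of physical measures of $T$. Two ergodic measures of $f$ with the same projection to the $(u,v)$ plane have the same symmetrization, so they are equal or are mirror images. Thus $N$ counts the attractors of $f$ up to exchange of the neurons.

To see that these attractors are chaotic, we count the words $s_0\dots s_{n-1}$ by the standard multiplicity argument [13]. Extend $T$ to the plane by (1). Words of length $m$ change only across finitely many lines
$$
\lambda^iu+\alpha^iv=\text{const},\qquad 0\le i<m .
$$
So there is $\epsilon_m>0$ such that a convex set of diameter less than $\epsilon_m$ meets at most one line for each $i$. Such a set carries at most $(m+1)^2$ words of length $m$, and at most $m+1$ if it is a horizontal segment.

Each of the $(m+1)^2$ pieces of a small square has an image under $T^m$ that is covered by $\lambda^m+1$ squares of the same size. Iterate this and let $m\to\infty$. The number $W_n$ of words of length $n$ carried by $\overline\Pi$ then satisfies
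$$
\limsup_{n\to\infty} \tfrac1n\ln W_n\le\ln\lambda. \tag{4}
$$

Next let $I\subset\overline\Pi$ be a horizontal segment carrying $n_k$ words of length $k$. Its image under $T^k$ consists of $n_k$ segments of total length $\lambda^k|I|$, so
$$
n_{k+m}\le(m+1)\big(n_k+\lambda^k|I|/\epsilon_m\big).
$$
Choosing $m$ with $\lambda^m>m+1$ gives $n_k\le C\lambda^k$, uniformly in $I$. Hence, for any interval $J$, the points of $I$ with $u_k\in J$ have total length at most $C|J|$.

Integrating over $v$ and averaging in time shows that the $u$-marginal of each physical measure $\mu$ has bounded density. Two orbits in $\overline\Pi$ with the same word of length $n$ have initial values of $u$ within $U\lambda^{-n}$ of each other. Therefore
$$
\mu[s_0\dots s_{n-1}]\le C_\mu\lambda^{-n}. \tag{5}
$$
Together, (4) and (5) determine the entropy.

**Theorem 2.** *Throughout $D_*$ we have $1\le N<\infty$, and the basins cover almost all of $\Omega$. Each attractor is exponentially mixing up to a period, and its spike train $(s_n)$ has entropy $\ln\lambda>0$.*

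## IV. Stationary probability distributions on the chaotic attractors

### A. Strong spikes: a single attractor

Consider parameters in $D_{inv}$ with
$$
\alpha\le\tfrac15,\qquad \theta\le\tfrac73+\alpha. \tag{6}
$$
Then $\lambda(\lambda-1)<1/\theta<1/2$, so $\lambda<1.37$.

Call a horizontal segment *admissible* if each of its points is the first point of a silence preceded by at least two spikes. On such a segment $v\ge1+\alpha$, so
$$
0<U-\lambda\Delta\le u\le\theta-1-\alpha\le\tfrac43 .
$$
Let $l<r$ be the abscissas of its ends, and let $m\ge2$ be the length of the shortest silence that starts on it. Then $\lambda^mr>\theta-\alpha^2V$. This gives both
$$
\lambda^m>\frac{\theta-\alpha}{\theta-1-\alpha}\ge\frac74\qquad\text{and}\qquad\lambda^mr>1.96\,V .
$$
Since $m\alpha^m\le0.08$ and $\ln(7/4)>0.559$, it follows that
$$
\alpha^mV<\tfrac1{13}\,\lambda^mr\ln\lambda. \tag{7}
$$

Call the segment *long* if $r/l\ge\lambda^{3/4}$, and *short* otherwise. The measure $du/u$ will be called logarithmic length. In Appendix B we prove the following growth property.

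**(G)** *Up to a null set, every horizontal segment in $\Pi$ is a countable union of intervals, each mapped affinely by an iterate of $T$ onto a long admissible segment.*

The rest is a quantitative form of Hopf's argument. Let $B\subset\Pi$ be the basin of a physical measure, and let $\varepsilon>0$. By Fubini's theorem and the Lebesgue density theorem, $B$ has relative length arbitrarily close to $1$ in some horizontal segment. By (G) and the invariance of $B$, the same holds in some long admissible segment. So there is an admissible segment $[l,r]\times\{v\}$ with $r/l=\lambda^{3/4}$, on which the complement of $B$ has logarithmic length less than $\varepsilon$.

Compare the orbits of $(u,v)$ and $(u,0)$ for $u\in[l,r]$. Both are silent for the first $m$ steps. If their words first differ at time $n\ge m$, then $u$ lies in one of at most $2^{n-m}$ intervals of length $\alpha^nv/\lambda^n$. By (7), the set of $u$ for which the words ever differ has logarithmic length at most
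$$
\frac1l\,\frac{(\alpha/\lambda)^mV}{1-2\alpha/\lambda}\le\frac53\,\lambda^{3/4}\,\frac{\ln\lambda}{13}<\frac{\ln\lambda}6 .
$$
For all other $u$ the two orbits converge to each other, so they have the same time averages.

Hence $B$ meets $[l,r]\times\{0\}$ in logarithmic length at least $(\frac34-\frac16)\ln\lambda-\varepsilon$. For small $\varepsilon$ this exceeds $\frac12\ln\lambda$. On the line $v=0$, silent steps act by $u\mapsto\lambda u$. Since $r/l<\lambda$, they carry this set injectively into $(\theta,\lambda\theta]\times\{0\}$, preserving logarithmic length.

So every basin occupies more than half of this one segment. Distinct basins are disjoint, and we conclude:

**Theorem 3.** *For all parameters in $D_{inv}$ satisfying (6), $N=1$.*

For $a=1$, $\alpha=0.2$ and $b=4.95$ we have $\theta=2/0.79<7/3+\alpha$. Theorem 3 therefore covers the whole range of coupling that [1] considers at these values.

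### B. Weak spikes: the return map

Now fix any $\alpha\in(0,1)$. Choose an integer $L$ with
$$
L\ge8V,\qquad \alpha^{L-4}\le\frac1{16L}.
$$
We look for a regime with one burst of two spikes every $L$ steps. Put
$$
\rho=\frac2L,\qquad A=\alpha^L,\qquad \eta=\lambda^L-1,
$$
$$
u^0=\frac{\lambda^{L-3}(1+\lambda)}{\eta},\qquad v^0=\frac{\alpha^{L-3}(1+\alpha)}{1-A},\qquad G=(1-\alpha)v^0,\qquad \kappa=\frac{(\lambda-1)u^0}{G}.
$$
Then $A\le1/4$, $4\rho\le1-\alpha$ and $G\le v^0\le\rho/8$. As $\lambda\to1$, we have $(\lambda-1)u^0\to\rho$ and $\kappa\to\rho/G\ge8$.

For $\tau\in[0,1]$, choose $b$ so that
$$
\theta=u^0+v^0+G\tau .
$$
As $\lambda\to1$ we have $\theta\to\infty$ and $(\lambda-1)\theta\to\rho<1$. So for $\lambda$ close to $1$ these parameters are monostable and lie in $D_{inv}$.

Introduce coordinates $(\xi,Y)$ by
$$
u=u^0+G(\xi+\tau),\qquad v=v^0-GY,
$$
and let $\Sigma=\{-1\le\xi\le2,\ 0\le Y\le1\}$. For $\lambda$ close to $1$ we have $\Sigma\subset\Pi$. On $\Sigma$,
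$$
w-\theta=G(\xi-Y),\qquad |w-\theta|\le\rho/4 .
$$
So the first letter $j=s_0$ equals $1$ exactly when $Y<\xi$.

We claim that the first $L$ letters are $j,\,1,\,1-j,\,0,\dots,0$. From (1), for $n<L$,
$$
w_n-\theta=\Big[n\rho-\sum_{i<n}s_i(1-\alpha^{n-1-i})\Big]+e_n,\qquad |e_n|\le2G+v^0+o(1)\le\frac{3\rho}8+o(1),
$$
uniformly on $\Sigma$ and in $\tau$ as $\lambda\to1$. We evaluate the bracket inductively.

- For $n=1$ it equals $\rho$.
- For $n=2$ it equals $2\rho$ if $j=0$, and is at most $-2\rho$ if $j=1$.
- For $3\le n\le L-1$ it is at most $n\rho-2+\alpha^{n-2}+\alpha^{n-3}$. This function of $n$ is convex. It is at most $-\rho$ at $n=3$, and at most $-15\rho/16$ at $n=L-1$.

This proves the claim for $\lambda$ close to $1$, and also shows that
$$
|w_n-\theta|>\rho/2\qquad(0<n<L). \tag{8}
$$

Substituting the word into (1) gives
$$
u_L=\lambda^Lu-\lambda^{L-3}(1+\lambda)-j\lambda^{L-3}(\lambda^2-1),
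$$
$$
v_L=Av+\alpha^{L-3}(1+\alpha)-j\alpha^{L-3}(1-\alpha^2).
$$
Thus on $\Sigma$ the map $T^L$ is exactly
$$
\xi'=\xi+\eta(\xi+\tau-\kappa j),\qquad Y'=AY+(1-A)j,\qquad j=\mathbf 1_{\{Y<\xi\}}. \tag{9}
$$
The letter $j$ records whether the burst comes early or one step late. The variable $Y$ obeys the Nagumo–Sato neuron equation [14], with a threshold $\xi$ that drifts slowly.

### C. Firing rate of the driven map

For a constant threshold, the firing rate of the Nagumo–Sato map is a devil's staircase [15]. We derive the properties we need directly, because our threshold varies in time. Only $A\le1/4$ is used.

Take two solutions of the $Y$-equation in $[0,1]$, driven by arbitrary threshold sequences $\xi_i$ and $\tilde\xi_i$. We claim that
$$
\xi_i\le\tilde\xi_i+A^n\ \text{ for all } i<n\quad\Longrightarrow\quad\sum_{i<n}j_i\le1+\sum_{i<n}\tilde\jmath_i. \tag{10}
$$
Let $D_i=\sum_{k<i}(j_k-\tilde\jmath_k)$, and suppose that $D$ first reaches $2$ at time $i+1\le n$. Then $D_i=1$, $j_i=1$ and $\tilde\jmath_i=0$. Hence $Y_i-\tilde Y_i<\xi_i-\tilde\xi_i\le A^n$. On the other hand, summation by parts gives
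$$
Y_i-\tilde Y_i=A^i(Y_0-\tilde Y_0)+(1-A)\Big[D_i-(1-A)\sum_{k=1}^{i-1}A^{i-1-k}D_k\Big].
$$
Since $D_k\le1$, the right side is at least $-A^i+(1-A)A^{i-1}\ge A^n$. This contradiction proves (10).

For constant $\xi$, (10) shows that the counts $\sum j_i$ over any two windows of length $n$ differ by at most $1$. So the rate
$$
R(\xi)=\lim_{n\to\infty}\frac1n\sum_{i<n}j_i
$$
exists and is independent of $Y_0$, and every such count is within $1$ of $nR(\xi)$. Taking $Y_0=0$ gives $R(0)=0$ and $R(1)=1$. We need three more properties.

**(R1)** If $\xi_i\ge q$ throughout a window of length $n$, the count is at least $nR(q)-2$. If $\xi_i\le p$ throughout, it is at most $nR(p)+2$.

**(R2)** If $|\xi-\tilde\xi|\le A^n$, then $|R(\xi)-R(\tilde\xi)|\le3/n$. In particular, $R$ is continuous.

**(R3)** Every interval of length $A^n$ contains a subinterval of length $A^{n+1}$ on which $R$ is constant.

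The first two follow at once from (10). For (R3), note that the orbit of $Y_0=0$ stays in the Cantor set of sums $(1-A)\sum A^ij_i$. So $R$ is constant on every gap of this set. The set is covered by intervals of length $A^{n+1}$ that are at least $2A^{n+1}$ apart. Since $A^n\ge4A^{n+1}$, (R3) follows.

### D. Coexisting attractors

Put $h(\xi)=\kappa R(\xi)-\xi$. The mean drift of $\xi$ in (9) is $\eta(\tau-h(\xi))$, so $\xi$ should be trapped wherever $h$ crosses the level $\tau$ upwards. We first make this precise.

*Trapping.* Assume $\kappa\ge2$, $0\le\tau\le\kappa$ and $4\kappa\eta\le1$. Suppose that $0\le p<q\le1$ and
$$
h(p)+4\kappa\eta<\tau<h(q)-4\kappa\eta. \tag{11}
$$
Then every orbit of (9) starting in $[p,q]\times[0,1]$ satisfies
$$
p-4\kappa\eta\le\xi_n\le q+4\kappa\eta\qquad\text{for all }n. \tag{12}
$$
We argue by induction on $n$. While $\xi\in[-1,2]$, one step changes it by at most $2\kappa\eta$. Suppose that $\xi_n>q$, and let $k\le n$ be the first time of the current excursion above $q$. Then $\xi_k\le q+2\kappa\eta$. By (R1), (11) and the induction hypothesis,
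$$
\xi_n-\xi_k=\eta\sum_{i=k}^{n-1}(\xi_i+\tau-\kappa j_i)\le\eta\big[(n-k)(\tau-h(q)+4\kappa\eta)+2\kappa\big]\le2\kappa\eta .
$$
This gives the upper bound in (12). The lower bound is symmetric.

*Many crossings.* We now find a level that $h$ crosses many times. The idea is the one used to show that nowhere monotone functions have infinite level sets. For each $M$ we construct an interval $J_M\subset[0,1]$ of length $\delta_M$, and $M$ intervals $[p_i,q_i]\subset[0,1]$ at mutual distances at least $\delta_M$, such that
$$
h(p_i)\le\min J_M,\qquad h(q_i)\ge\max J_M .
$$
For $M=1$ take $J_1=[p_1,q_1]=[0,1]$. This works because $h(0)=0$ and $h(1)=\kappa-1\ge1$.

Given step $M$, let $\xi^*\in(p_1,q_1)$ be a point where $h$ equals the midpoint of $J_M$. Let $n=\lceil8\kappa/\delta_M\rceil$. By (R2), on $[\xi^*,\xi^*+A^n]$ we have
$$
|h-h(\xi^*)|\le3\kappa/n+A^n<\delta_M/2 .
$$
So $h$ maps this interval into the interior of $J_M$. In particular, the interval lies inside $(p_1,q_1)$.

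By (R3), it contains an interval $[p',q']$ of length $A^{n+1}$ on which $h$ has slope $-1$. Put $J_{M+1}=[h(q'),h(p')]\subset J_M$, and replace $[p_1,q_1]$ by the two intervals $[p_1,p']$ and $[q',q_1]$. This completes step $M+1$, with $\delta_{M+1}=A^{n+1}$.

Since $\kappa$ is bounded as $\lambda\to1$, we have $1/\delta_{M+1}\le\exp(C/\delta_M)$, where $C\ge1$ depends only on $\alpha$. The numbers $y_M=2C/\delta_M$ then satisfy $y_{M+1}\le e^{y_M}$. Let $\log^*x$ be the number of logarithms needed to bring $x$ down to at most $1$. Since $\eta=O(d-d_0)$, the inequality
$$
16\kappa\eta<\delta_M \tag{13}
$$
holds whenever $M\le\log^*\frac1{d-d_0}-C(\alpha)$, for a suitable constant $C(\alpha)$.

*The attractors.* Assume (13), and take $\tau$ in the interior of the middle half of $J_M$. Then (11) holds for every $[p_i,q_i]$, and the rectangles
$$
\Sigma_i=[p_i-4\kappa\eta,\ q_i+4\kappa\eta]\times[0,1]\subset\Sigma
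$$
are disjoint. The function $R$ depends only on $A$, so these conditions persist under small changes of $b$ and $d$.

Let $Z_i$ be the closure of the union of all $T$-orbits that start in $[p_i,q_i]\times[0,1]$. By (8) and (12), the part of $Z_i$ with $|w-\theta|<\rho/2$ lies in $\Sigma_i$. Outside this strip $T$ is continuous. A common point of $Z_i$ and $Z_k$ would therefore be carried, in fewer than $L$ steps, to a common point of $\Sigma_i$ and $\Sigma_k$. So the sets $Z_i$ are disjoint.

Each rectangle $[p_i,q_i]\times[0,1]$ has positive area. By Theorem 2 it meets the basin of a physical measure, and that measure is supported in $Z_i$. We have proved the following.

**Theorem 4.** *For every $\alpha\in(0,1)$ there is a constant $C(\alpha)$ with this property. For each $d>d_0$ sufficiently close to $d_0$, there is an interval of values of $b$, with $(\alpha,b,d)\in D_{inv}$, for which the map has at least*
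$$
\log^*\frac1{d-d_0}-C(\alpha)
$$
*chaotic attractors with pairwise disjoint supports. In particular, for every $\alpha$ and $M$, we have $N\ge M$ on a nonempty open set of pairs $(b,d)$ in $D_{inv}$.*

The same mechanism operates in the classical, symmetric Belykh map (Appendix C).

## V. Synchronization and memory

On $\Omega$ the sign of $x_2-x_1$ alternates at every step, including during silences. Hence, on every orbit in $\Omega$, one neuron spikes only at even times and the other only at odd times. There are infinitely many bursts, and both neurons take part in each complete one. The anti-phase locking is thus exact throughout $D_*$.

The attractors of Theorem 4 can be distinguished by their spike trains. Since $\xi$ is bounded, (9) shows that the fraction of early bursts equals the time average of $(\xi+\tau)/\kappa$. By (12), these fractions lie in disjoint intervals.

In [1] it was observed numerically that the spike process is not a first-order Markov chain, and the length of its memory was left open. It can be settled by an argument familiar from $\beta$-shifts. By (4) and (5), the number of words of length $n$ with positive probability has exponential growth rate exactly $\lambda$.

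Suppose that $(s_n)$ is a function of a stationary finite-state Markov chain. Its words of positive probability are then the labels of the paths in a finite graph, so they define a sofic shift. The growth rate of a sofic shift is the spectral radius of a nonnegative integer matrix [16, Sect. 4.3]. Hence $\lambda$ is an algebraic integer.

Every Markov chain of finite order is a function of a finite-state chain. Also, $(s_n)$ is a function of the three-symbol process of [1], which records which neuron spikes. This gives:

**Theorem 5.** *Let the parameters lie in $D_*$, and suppose that $2d-\alpha$ is not an algebraic integer. Then, on every attractor, neither $(s_n)$ nor the three-symbol process is a Markov chain of finite order, or even a function of a finite Markov chain.*

In $D_*$ we have $1<\lambda<2$, so the theorem applies whenever $\alpha$ and $d$ are rational. This includes the examples computed in [1].

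## VI. Conclusion

We have shown that chaotic anti-phase bursting of two monostable neurons persists beyond the region found in [1], and that the enlarged window is asymptotically optimal as $\alpha\to1$. Within $D_{inv}$, strong spikes give a single attractor up to symmetry, while weak spikes give arbitrarily many. A stationary distribution computed from one initial state therefore need not describe the others.

Some questions remain open. We have not located the exact end of the window for fixed $\alpha$. Theorem 3 does not decide between one symmetric attractor and a mirror pair. The parameter sets constructed in Theorem 4 are very thin and have $b$ close to $a$, and we do not claim that the rate $\log^*$ is optimal.

## Appendix A: The condition $\Delta\ge5\sqrt V$ implies (3)

The first inequality in (3) is clear. Put $t=\Delta-1/\lambda$, so that $\theta-U/\lambda=V-t$. If $t\ge V$, the second inequality is trivial. Otherwise $5\sqrt V<V+1$, which forces $V>22$ and $t>4.78\sqrt V>22$. Recall that $U>V+t$.

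With $t'=\lambda^2t+1/U$, the second inequality reads $(1-t'/U)^\gamma>1-t/V$. Let $\varphi(x)=-\ln(1-x)/x$. We must show that
$$
\ln\frac{\gamma V}U+\ln\frac{t'}t<\ln\varphi\Big(\frac tV\Big)-\ln\varphi\Big(\frac{t'}U\Big). \tag{A1}
$$

We have
$$
\frac{\gamma V}U=\frac{\varphi(1/V)}{U\ln(1+1/U)}\le\frac V{V-1}\Big(1+\frac1U\Big).
$$
So the left side of (A1) is at most
$$
\frac1{V-1}+\frac1U+\frac2U+\frac1{Ut}<\frac{4.1}V .
$$

Next, $t'-t<2+2/U<2.1$ and $1-V/U>t/(2V)$. Hence
$$
\frac tV-\frac{t'}U>\frac1V\Big(\frac{t^2}{2V}-2.1\Big)>\frac{9.3}V .
$$
Comparing Taylor coefficients gives $\varphi'\ge\varphi/2$ on $[0,1)$. The right side of (A1) therefore exceeds $4.6/V$, and (A1) follows.

## Appendix B: Images of a segment after one burst

We prove (G). Every orbit in $\Pi$ eventually completes a burst of at least two spikes. So every horizontal segment is a countable union of intervals that are mapped affinely onto admissible segments. It suffices to treat a short admissible segment.

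By (7) and $r/l<\lambda^{3/4}$,
$$
\lambda^{m+1}l-\lambda^mr>\tfrac14\lambda^mr\ln\lambda>3\alpha^mV. \tag{B1}
$$
Since $\lambda^mr+\alpha^mV>\theta$, every silence starting on the segment has length $m$ or $m+1$. The segment thus splits into at most two *parts*.

At the first spike, the boundary between bursts of two spikes and longer bursts is the line
$$
\lambda^2u+\alpha^2v=\theta+\lambda-\alpha .
$$
At their first spikes, both parts have height at most $\alpha^mV$, and by (B1) their abscissas are more than $3\alpha^mV$ apart. So at most one part meets this line.

Count time from the first spike. The increments (2) decrease during a burst, so the burst has $k$ spikes exactly when $w_{k-1}>\theta\ge w_k$, with $w_i$ computed along the spiking branch. Each part therefore splits into consecutive intervals of constant $k\ge2$, with $k$ increasing from left to right. Their images at the start of the next silence are admissible segments, which we call *children*.

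Put $\Lambda_k=1+\lambda+\dots+\lambda^{k-1}$. Silent steps preserve logarithmic length, and the burst acts by $u\mapsto\lambda^ku-\Lambda_k$. Pulling back from a point $u$ of a child therefore multiplies logarithmic length by $u/(u+\Lambda_k)$.

Consider a child that is not the first in its part. Its left end is $\lambda p-1$, where $p=\theta-v_{k-1}\in(1,4/3]$. If it is not the last either, its right end is $\theta-v_k\ge p-\alpha^2$. The ratio of its ends is then at least
$$
\frac{p-0.04}{\lambda p-1}\ge\frac{4/3-0.04}{4\lambda/3-1}>1.5>\lambda,
$$
so it is long. Hence only the first and last children of a part can be short. A short last child that is not also the first lies in
$$
u\le\ell:=\lambda^{3/4}(4\lambda/3-1).
$$

The pull-back factors of short first and last children are thus bounded, respectively, by
$$
q_k=\frac{4/3}{4/3+\Lambda_k},\qquad q_k'=\frac{\ell}{\ell+\Lambda_k}.
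$$
The table gives upper bounds for these numbers. In each row, $\ell$ is evaluated at the upper end of the range and $\Lambda_k$ at the lower end.

| range of $\lambda$ | $\ell$ | $q_2$ | $q_3$ | $q_3'$ | $q_4'$ |
|---|---|---|---|---|---|
| 1 to 1.1 | 0.502 | 0.400 | 0.308 | 0.144 | 0.112 |
| 1.1 to 1.2 | 0.688 | 0.389 | 0.288 | 0.173 | 0.130 |
| 1.2 to 1.3 | 0.893 | 0.378 | 0.269 | 0.198 | 0.143 |
| 1.3 to 1.37 | 1.047 | 0.367 | 0.251 | 0.208 | 0.145 |

For a part that meets the line above, the factors of its short children add up to at most $q_2+q_3'\le0.576$. For any other part they add up to at most $\max(q_2,\,q_3+q_4')\le0.42$. The total over both parts is at most $0.996$.

By induction, the points of the original segment whose first $n$ descendants are all short have logarithmic length at most $0.996^{\,n}\ln\lambda$. This tends to zero, which proves (G).

## Appendix C: The classical Belykh map

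On the square $[-1,1]^2$, consider
$$
(x,y)\mapsto\big((1+\eta)x-\eta\sigma,\ Ay+(1-A)\sigma\big),\qquad\sigma=\operatorname{sgn}(x-y/\kappa),
$$
with $0<A\le1/4$ and $2<\kappa<3$. For small $\eta>0$ the square is invariant and the map is injective, so the result quoted in Sect. III C applies. The substitution $\xi=(1+\kappa x)/2$, $Y=(1+y)/2$ gives (9) with $\tau=(\kappa-1)/2$.

For $\xi\in(A,1-A)$ the letters $j$ alternate, so $R=1/2$ there. Let $\xi_+$ be the largest $\xi\le1$ with $R(\xi)\le1/2$. Then $1/2<\xi_+<1$. On $(\xi_+,1]$ define
$$
H(\xi)=\frac{\xi-1/2}{R(\xi)-1/2},\qquad\text{so that}\qquad\tau-h=(R-\tfrac12)(H-\kappa).
$$
The function $H$ is continuous, tends to $+\infty$ at $\xi_+$, and equals $1$ at $\xi=1$. It is strictly increasing on the intervals where $R$ is constant, and these are dense by (R3).

Now repeat the splitting of Sect. IV D, starting from $J_1=[2,3]$. Suppose that $H(p)\ge\max J_M$ and $H(q)\le\min J_M$ with $p<q$. Then $(p,q)$ contains an interval $[p',q']$ on which $H$ increases and takes values inside $J_M$. Replace $[p,q]$ by $[p,p']$ and $[q',q]$, and put $J_{M+1}=[H(p'),H(q')]$.

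For $\kappa$ in the interior of $J_M$, we obtain $M$ disjoint intervals with $h(p_i)<\tau<h(q_i)$. For small $\eta$ they satisfy (11), and the enlarged intervals in (12) are disjoint.

*Hence, for every $A\le1/4$ and every $M$, there is a $\kappa\in(2,3)$ such that the Belykh map has at least $M$ physical measures with disjoint supports for all sufficiently small $\eta>0$.*

## References

1. M. Courbage, V. B. Kazantsev, V. I. Nekorkin and M. Senneret, Chaos **14**, 1148 (2004); arXiv:nlin/0410032.
2. A. Sherman and J. Rinzel, Proc. Natl. Acad. Sci. USA **89**, 2471 (1992).
3. B. Ibarz, J. M. Casado and M. A. F. Sanjuán, Phys. Rep. **501**, 1 (2011).
4. V. N. Belykh, Sb. Math. **186**, 311 (1995).
5. Ya. B. Pesin, Ergodic Theory Dynam. Systems **12**, 123 (1992).
6. E. A. Sataev, Russian Math. Surveys **47**, 191 (1992).
7. E. A. Sataev, *Ergodic properties of the Belykh map*, J. Math. Sci. **95**, 2564 (1999).
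8. D. Veconi, *SRB measures of singular hyperbolic attractors*, arXiv:2104.10773.
9. V. Baladi and S. Gouëzel, Ann. Inst. H. Poincaré Anal. Non Linéaire **26**, 1453 (2009); arXiv:0711.1960.
10. J. Schmeling and S. Troubetzkoy, Ergodic Theory Dynam. Systems **18**, 1257 (1998); T. Persson, arXiv:0904.3802.
11. A. Pumariño, J. A. Rodríguez and E. Vigil, *Renormalization of two-dimensional piecewise linear maps: Abundance of 2-D strange attractors*, arXiv:1703.03964.
12. D. J. W. Simpson, *Border-collision bifurcations from stable fixed points to any number of coexisting chaotic attractors*, arXiv:2207.10251.
13. J. Buzzi, Monatsh. Math. **124**, 97 (1997); B. Kruglikov and M. Rypdal, Discrete Contin. Dyn. Syst. **16**, 395 (2006).
14. J. Nagumo and S. Sato, Kybernetik **10**, 155 (1972).
15. J. P. Keener, Trans. Amer. Math. Soc. **261**, 589 (1980); M. Hata, J. Math. Kyoto Univ. **22**, 155 (1982); M. Laurent and A. Nogueira, arXiv:1704.05130.
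16. D. Lind and B. Marcus, *An Introduction to Symbolic Dynamics and Coding* (Cambridge University Press, 1995).
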